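# Raman Scattering without Chiral Order: Absence of Spontaneous Chirality in Bipartite Mott Insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antisymmetric Raman scattering in insulating cuprates has been attributed to an ordering of the scalar spin chirality. We prove that no such order exists in the half-filled Hubbard model at any repulsion, or in the Heisenberg antiferromagnet of any spin, on any bipartite lattice and at any temperature, including zero. A field $h$ coupled to the chirality lowers the free energy per site by at most $C|h|^{2-\delta}$. The mean square of the chirality summed over $N$ sites is at most $CN^{1+\delta}$. Here $\delta>0$ is arbitrary, and the exponents are optimal up to $\delta$. It follows that elastic antisymmetric scattering vanishes at every laser frequency. We also find the exact high energy form of the antisymmetric Raman operator and show that it has extensive weight at the charge gap in the absence of chiral order.

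## 1. *Introduction*

Insulating cuprates show a Raman line in the antisymmetric ($A_2$) channel slightly below the optical edge [1]. Khveshchenko and Wiegmann [2] related the $A_2$ amplitude at high laser energy to the equal-time commutator of currents, and that commutator to the scalar chirality

$$\chi_{123}=\vec S_1\cdot(\vec S_2\times\vec S_3).$$

They read the line as evidence for a ground state with an alternating $\langle\chi\rangle\neq0$, and suggested that the square-lattice Heisenberg antiferromagnet might have this order. A uniform chirality [3], which would produce an elastic $A_2$ line, they regarded as unlikely but left open. We show that in the half-filled Hubbard model

(i) neither order occurs, on any bipartite lattice and at any temperature, and the same holds for Heisenberg antiferromagnets;

(ii) the elastic $A_2$ amplitude vanishes at all frequencies;

(iii) inelastic $A_2$ scattering at the charge gap survives, and is governed by a commutator of *projected* currents.

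The main result is (i), in the quantitative form given in Sec. 4.

The coupling of light to chirality fluctuations was proposed in [4] and revised in [5,6]. Less is known rigorously about chiral order. Positivity of a finite-volume ground state [7] does not decide the matter, since that state could be a symmetric superposition of two chiral phases. Obstructions to chiral phases in sign-free models were found under assumptions on the transfer matrix [8] and for gapped topological phases [9]. For the Hubbard model, Kubo and Kishi bounded the charge and on-site pairing susceptibilities [10]. Fauseweh recently excluded superconducting order in its ground states, without a rate [11]. These two results concern other order parameters. We need no gap and no assumption about magnetic order.

The guiding idea is that of Vafa and Witten [12]: a source which only adds a phase to a positive measure cannot increase the partition function. Their argument has been criticized for assuming regularity in infinite volume [13]. It also does not apply directly to $\chi$, which is not a function of the integration variables. The new step is to represent the operator by an imaginary function of the history, with an error that is controlled uniformly in volume and temperature.

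## 2. *Scattering tensor*

Let $\omega$ be the incident frequency and put $\mathcal LB=[H,B]$. By energy conservation, the two Kramers–Heisenberg denominators are $E_n-E_i-\omega$ and $E_n-E_f+\omega$. The amplitude is therefore the matrix element $\langle f|M_{\mu\nu}|i\rangle$ of

$$M_{\mu\nu}=[\,j_\mu,(\mathcal L-\omega)^{-1}j_\nu\,],\tag{1}$$

where $j_\mu$ is the total current. The diamagnetic term is symmetric in $\mu,\nu$ and drops out of $M_{A_2}=M_{xy}-M_{yx}$. On a finite lattice and at large $\omega$,

$$M_{A_2}=-\sum_{n\ge0}\omega^{-n-1}\big([j_x,\mathcal L^nj_y]+[\mathcal L^nj_x,j_y]\big).\tag{2}$$

## 3. *High energy scattering and the algebra of projected currents*

Put $E_{rr'}=\sum_\sigma c^\dagger_{r\sigma}c_{r'\sigma}$. On a square torus let $T_\mu=\sum_rE_{r+\mu,r}$ for $\mu=\pm x,\pm y$. The Hubbard Hamiltonian and the current are

$$H=-t\sum_\mu T_\mu+UD,\qquad j_\mu=it(T_\mu-T_{-\mu}),$$

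where $D$ counts doubly occupied sites.

All $T_\mu$ are diagonal in momentum. Hence $[j_x,j_y]=0$, as is familiar for lattices with one orbital per cell. The $1/\omega$ term used in [2] thus vanishes in this model.

The $n=1$ bracket in (2) is $\mathcal L[j_x,j_y]=0$. The $n=2$ bracket is $\mathcal L^2[j_x,j_y]-2[\mathcal Lj_x,\mathcal Lj_y]$. Write $j=j^++j^0+j^-$ according to the change of $D$, so that $\mathcal Lj=U(j^+-j^-)$. Sorting the identity $[j_x,j_y]=0$ by the change of $D$ gives

$$[j_x^\pm,j_y^\pm]=0,\qquad [j_x^+,j_y^-]+[j_x^-,j_y^+]=-[j_x^0,j_y^0].$$

We obtain

$$M_{A_2}=\frac{2U^2}{\omega^3}\,[j_x^0,j_y^0]+O(\omega^{-4}).\tag{3}$$

The currents which fail to commute are those that move existing holes and doublons. We return to (3) in Sec. 10.

## 4. *Chirality and spin reversal*

Let $\Lambda$ be any finite bipartite graph of bounded degree, with $\eta_r=\pm1$ on the two sublattices. We consider two Hamiltonians:

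$$H=-\sum_{\langle rr'\rangle}t_{rr'}(E_{rr'}+E_{r'r})+\frac U2\sum_rq_r^2+\frac12\sum_{r,r'}V_{rr'}q_rq_{r'},\qquad q_r=E_{rr}-1,\tag{4}$$

$$H=\sum_{\langle rr'\rangle}J_{rr'}\,\vec S_r\cdot\vec S_{r'}.\tag{5}$$

In (4), which acts on the whole Fock space, $U>0$ and the $t_{rr'}$ are real. The matrix $V$ is real and positive semidefinite, with bounded entries and finite range. The choice $V=0$ gives the Hubbard model at half filling. On the square lattice, (4) also covers an on-site repulsion $U_0$ with a neighbour interaction $V_1$ whenever $U_0>4|V_1|$.

In (5) the spin $S$ is arbitrary. The numbers $|t_{rr'}|$ and $J_{rr'}$ lie between two fixed positive constants.

Both models have an antiunitary symmetry $\Theta$ which reverses every spin. For (5) it is time reversal. For (4) it is defined by $c_{r\sigma}\to\eta_rc^\dagger_{r\sigma}$.

Call an operator a *singlet* if it commutes with the total spin and charge. An *odd singlet* is a Hermitian singlet $O$ with $\Theta O\Theta^{-1}=-O$. The chirality of any three sites is an odd singlet. So is the current $i(E_{rr'}-E_{r'r})$ between two sites of one sublattice.

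Let $\mathcal F(H)=-\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta H}$, and let $\langle\cdot\rangle$ be the Gibbs average. At $\beta=\infty$ both are understood as limits.

**Theorem.** *Fix a radius $d$ and numbers $\beta_0>0$ and $0<\delta<1$. For each site $r$ of a set $X\subset\Lambda$, let $O_r$ be an odd singlet supported within distance $d$ of $r$, with $\|O_r\|\le1$. Put $A=\sum_{r\in X}O_r$. Then for all $\beta_0\le\beta\le\infty$ and all real $h$,*

$$\mathcal F(H)-\mathcal F(H-hA)\le C\,|X|\,|h|^{2-\delta},\tag{6}$$

$$\langle A^2\rangle\le C\,|X|^{1+\delta}.\tag{7}$$

*The constant depends only on $d,\beta_0,\delta$, the degree bound and the fixed parameters of the model. It does not depend on $\Lambda$, $X$, $\beta$ or the $O_r$.*

The signs of the $O_r$ are arbitrary, so every ordering pattern is covered. Order would require a gain linear in $|h|$ in (6), or growth as $|X|^2$ in (7).

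The exponent in (6) cannot exceed 2, by second order perturbation theory. The exponent in (7) cannot be less than 1, since averaging over random signs gives $\sum_r\langle O_r^2\rangle$. The restriction to singlets is necessary: the Néel vector is odd under $\Theta$ and can order [14].

The proof occupies Secs. 5–8. Below, $C$ denotes constants with the dependence just stated.

## 5. *Positive weights*

In each model there is a closed convex cone $\mathcal C$ of operators which contains 1, is closed under multiplication, and has nonnegative traces. It has two further properties.

(P1) Up to a constant, $H=H_0-\sum_au_a$, with $u_a\in\mathcal C$ and $e^{-\tau H_0}\in\mathcal C$ for $\tau\ge0$. The *vertices* $u_a$ are bounded operators on single sites or bonds.

(P2) Each local term of $H$ is a difference of two elements of $\mathcal C$ of norm at most $C$.

For (5), rotate one sublattice by $\pi$ about the $z$ axis [7]. Let $\mathcal C$ consist of the matrices with nonnegative entries in the $S^z$ basis. Take $H_0=0$ and $u_{rr'}=J_{rr'}(S^2-\vec S_r\cdot\vec S_{r'})$. Both properties are immediate.

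For (4) we use the standard positivity at half filling [15]. Let $B$ be an even operator of spinless fermions, invariant under the antilinear automorphism $c_r\to\eta_rc_r^\dagger$. Its trace is real, so

$$\mathrm{Tr}\,B_\uparrow B_\downarrow=(\mathrm{Tr}\,B)^2\ge0 .$$

The operators $B_\uparrow B_\downarrow$ are closed under multiplication. Let $\mathcal C$ be the closed convex cone they generate.

The bond operator $b=c_r^\dagger c_{r'}+c_{r'}^\dagger c_r$ and the operator $i(c_r^\dagger c_r-\frac12)$ are invariant. Hence $\mathcal C$ contains $e^{-\tau K}$, where $K$ is the hopping term, and $\exp(i\sum\varphi_rq_r)$ for real $\varphi_r$. Since $V\ge0$, the operator $\exp(-\frac\tau2\sum V_{rr'}q_rq_{r'})$ is a Gaussian average of the latter.

The Trotter formula now gives $e^{-\tau H_0}\in\mathcal C$ for $H_0=K+\frac12\sum V_{rr'}q_rq_{r'}$. Since $q_r\in\{0,\pm1\}$,

$$\frac U2q_r^2=\frac U2-u_{r+}-u_{r-},\qquad u_{r\pm}=\frac U4e^{\pm i\pi q_r/2}.$$

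This proves (P1). Property (P2) follows from

$$b_\uparrow+b_\downarrow=\tfrac12(1+b)_\uparrow(1+b)_\downarrow-\tfrac12(1-b)_\uparrow(1-b)_\downarrow,\qquad iq_r=\frac2U(u_{r+}-u_{r-}).\tag{8}$$

Put $B(\tau)=e^{\tau H}Be^{-\tau H}$. In Secs. 5–8, products inside $\langle\cdot\rangle$ are time ordered, with times in $[0,\beta)$. If $Y$ is a list of operators with assigned times, Hölder's inequality for traces gives

$$|\langle Y\rangle|\le\|Y\|,\tag{9}$$

where $\|Y\|$ denotes the product of the norms of the unevolved operators.

Write $p=(a,\tau)$, $u(p)=u_a(\tau)$ and $\int dp=\sum_a\int_0^\beta d\tau$. A *history* $\xi$ is a finite set of such points, and $\int d\xi=\sum_j\frac1{j!}\int dp_1\cdots dp_j$.

Suppose all members of $Y$ belong to $\mathcal C$. The Dyson series in the vertices, as used in [16], converges absolutely and reads

$$\langle Y\rangle=\int d\xi\,w_Y(\xi),\qquad w_Y(\xi)\ge0 .$$

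Indeed, $w_Y(\xi)$ is a normalized trace of a product of vertices, members of $Y$ and propagators $e^{-\tau H_0}$.

Inserting $u(p)$ is the same as adding $p$ to the history. Relabelling the integration variables therefore gives

$$\int dp_1\cdots dp_j\,g(p_1,\dots,p_j)\,\langle u(p_1)\cdots u(p_j)Y\rangle=\int d\xi\,w_Y(\xi)\sum_{\substack{p_1,\dots,p_j\in\xi\\ \text{distinct}}}g(p_1,\dots,p_j).\tag{10}$$

Let $N_{\mathcal D}$ count the points of $\xi$ in a region $\mathcal D$. Expanding $2^N=\sum_j\binom Nj$ and using (9) and (10), we get

$$\int d\xi\,w_Y(\xi)\,2^{N_{\mathcal D}}\le\|Y\|\exp\int_{\mathcal D}dp\,\|u_a\| .\tag{11}$$

## 6. *Odd singlets in terms of vertices*

Let $O$ be an odd singlet supported in a ball of radius $d$, with $\|O\|\le1$. We claim that *$iO$ is a real linear combination of words*

$$(\mathcal L^{\nu_1}u_{a_1})\cdots(\mathcal L^{\nu_j}u_{a_j}),\qquad \nu_i\in\{0,1\},\quad 0\le j\le k,\tag{12}$$

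*whose vertices lie in that ball. The length $k\ge1$ and the sum of the moduli of the coefficients are bounded in terms of $d$ and the fixed parameters.*

We first find $\Theta$-invariant generators for the singlets of the ball, which is a connected graph.

In model (4), take $iq_r$ and the bond operators $E_{rr'}+E_{r'r}$. Their commutators separate $E_{rr'}$ from $E_{r'r}$. The relation $[E_{rr'},E_{r'r''}]=E_{rr''}$ for $r\ne r''$ then yields $E_{rr''}$ for all pairs. By Howe duality, these operators generate the full commutant of spin and charge [17].

In model (5), take $\vec S_r\cdot\vec S_{r'}$ on bonds. The permutation of two spins is a polynomial in their scalar product, so we obtain the scalar products of all pairs. We also obtain all triple products, because

$$\chi_{123}=i[\vec S_1\cdot\vec S_2,\vec S_2\cdot\vec S_3].$$

Scalar and triple products generate all rotation invariants [17].

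Thus $iO$ is a polynomial in $\Theta$-invariant generators. Since $iO$ is itself $\Theta$-invariant, we may replace each coefficient by its real part. Only finitely many shapes of ball occur, each with a finite-dimensional algebra. The degree and the coefficients can therefore be bounded uniformly.

It remains to express the generators through words. For (5), $\vec S_r\cdot\vec S_{r'}=S^2-u_{rr'}/J_{rr'}$. For (4), $iq_r$ is given by (8). The operator $v_r=(-1)^{q_r}=(4u_{r+}/U)^2$ commutes with the interaction and reverses the hopping terms at $r$. Hence

$$4t_{rr'}(E_{rr'}+E_{r'r})=v_r\mathcal Lv_r-v_{r'}(v_r\mathcal Lv_r)v_{r'} .$$

The Leibniz rule for $\mathcal L$ completes the proof of the claim.

## 7. *Chirality as a phase*

Let $R$ bound the diameters of the terms of $H$, and fix an integer $m>k$. Call $X$ *sparse* if its points are more than $2(d+mR)$ apart. We show that for sparse $X$, real $\lambda$, $0<\varepsilon\le1$ and $n\varepsilon\le\beta$,

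$$\Big|\Big\langle\prod_{r\in X}\prod_{l=0}^{n-1}\big(1+\lambda O_r(l\varepsilon)\big)\Big\rangle\Big|\le\exp\Big\{Cn|X|\big(\lambda^2\varepsilon^{-4k}+|\lambda|\varepsilon^{m-k}\big)\Big\}.\tag{13}$$

Here $C$ may depend on $m$, but the exponent $4k$ does not. This is what allows $\delta$ to be arbitrarily small.

The *cell* $c=(r,l)$ consists of the points $(a,\tau)$ with $u_a$ in the ball around $r$ and $l\varepsilon\le\tau<(l+1)\varepsilon$. Different cells are disjoint.

*Spreading a word in time.* Take a nonempty word (12) occurring in $iO_r$. On the simplex $\varepsilon>s_1\ge\dots\ge s_j\ge0$ define

$$\Phi(s)=\langle u_{a_1}(l\varepsilon+s_1)\cdots u_{a_j}(l\varepsilon+s_j)\,Y\rangle .$$

Here $Y$ contains the insertions belonging to other cells. Each of them is an $O_{r'}$ or a vertex acted on by at most $m$ powers of $\mathcal L$.

By sparseness, members of $Y$ in the same time interval commute with every $\mathcal L^\gamma u_{a_i}$, $\gamma\le m$: the operators are even and have disjoint supports. No jump therefore arises when their times cross. So $\Phi$ is $m$ times continuously differentiable, and $\partial^\alpha$ replaces each $u_{a_i}$ by $\mathcal L^{\alpha_i}u_{a_i}$. In particular, inserting the word at time $l\varepsilon$ gives $\partial^\nu\Phi(0)$.

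Choose a real polynomial $g$ on the unit simplex with

$$\int g(s)\,s^\alpha ds=\alpha!\,\delta_{\alpha\nu}\qquad\text{for }|\alpha|<m .$$

It exists because the monomials are linearly independent. Put $g_\varepsilon(s)=\varepsilon^{-j-|\nu|}g(s/\varepsilon)$. Integrating Taylor's formula against $g_\varepsilon$, we find

$$\partial^\nu\Phi(0)=\int g_\varepsilon\Phi\,ds-\sum_{|\alpha|=m}\frac m{\alpha!}\int ds\,g_\varepsilon(s)s^\alpha\int_0^1d\theta\,(1-\theta)^{m-1}(\partial^\alpha\Phi)(\theta s).\tag{14}$$

Sum (14) over words and apply it to the cells one after another. Inside the average (13) this gives the exact replacement

$$iO_r(l\varepsilon)\ \to\ \mathsf F_c+\mathsf R_c .$$

The term $\mathsf F_c$ collects the first terms of (14) and the empty word. It consists of products of at most $k$ vertices in the cell, integrated against real kernels bounded by $C\varepsilon^{-2k}$. The term $\mathsf R_c$ collects the remainders, whose kernels have total absolute integral at most $C\varepsilon^{m-k}$.

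*The remainders.* Expand $\prod_c(1-i\lambda\mathsf F_c-i\lambda\mathsf R_c)$ according to the set $G$ of cells which carry $\mathsf R_c$.

For $\gamma\le m$, the operator $\mathcal L^\gamma u_a$ is a signed sum of boundedly many products of $u_a$ and local terms of $H$. By (P2), it is a difference of two elements of $\mathcal C$ of norm at most $C$. Hence $\prod_{c\in G}\mathsf R_c$ is a signed integral $\int d\mu(Y)\,Y$ over lists of elements of $\mathcal C$, with

$$\int|d\mu(Y)|\,\|Y\|\le(C\varepsilon^{m-k})^{|G|}.\tag{15}$$

*The phase.* Fix such a list $Y$. Since the cells are disjoint, (10) gives

$$\Big\langle Y\prod_{c\notin G}(1-i\lambda\mathsf F_c)\Big\rangle=\int d\xi\,w_Y(\xi)\prod_{c\notin G}\big(1-i\lambda f_c(\xi)\big).\tag{16}$$

The function $f_c$ is *real* and obeys $|f_c|\le C\varepsilon^{-2k}(1+N_c)^k$. Consequently the modulus of each factor has no term linear in $\lambda$:

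$$|1-i\lambda f_c|\le1+\tfrac12\lambda^2f_c^2\le1+C\lambda^2\varepsilon^{-4k}2^{N_c}.$$

Use $w_Y\ge0$, expand the product of these bounds, and apply (11) to each union of cells. The modulus of (16) is then at most

$$\|Y\|\,(1+C\lambda^2\varepsilon^{-4k})^{n|X|-|G|}.$$

Combining this with (15) and summing over $G$, we bound the left side of (13) by

$$\big(1+C\lambda^2\varepsilon^{-4k}+C|\lambda|\varepsilon^{m-k}\big)^{n|X|}.$$

This proves (13).

## 8. *Free energy and fluctuations*

Choose $m\ge k+4k/\delta$ and put $\varepsilon_0=\min(1,\beta_0)$. First let $\beta$ be finite and $X$ sparse, so that the $O_r$ commute. Since $e^y\le(1+y)(1+y^2)$ for $|y|\le\frac12$, we have

$$e^{\lambda A}\le(1+\lambda^2)^{|X|}\prod_{r\in X}(1+\lambda O_r),\qquad|\lambda|\le\tfrac12 .\tag{17}$$

To prove (6), let $0<|h|\le\frac12$. Choose a power of two $n$ such that $\varepsilon=\beta/n$ satisfies

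$$\tfrac12\varepsilon_0|h|^{\delta/4k}<\varepsilon\le\varepsilon_0|h|^{\delta/4k}.$$

For such $n$, Golden's inequality [18] states that

$$\mathrm{Tr}\,e^{-\beta(H-hA)}\le\mathrm{Tr}\,(e^{-\varepsilon H}e^{\varepsilon hA})^n .$$

The quantity $\mathrm{Tr}(e^{-\varepsilon H}P)^n$ increases with the positive operator $P$. We may therefore insert (17) with $\lambda=\varepsilon h$ and apply (13). The result is

$$\mathcal F(H)-\mathcal F(H-hA)\le C|X|\big(h^2\varepsilon^{-4k}+|h|\varepsilon^{m-k}\big)\le C|X||h|^{2-\delta}.$$

For $|h|>\frac12$ the trivial bound $|X||h|$ suffices.

To prove (7), use (13) with

$$n=1,\qquad\varepsilon=\varepsilon_0|X|^{-\delta/4k},\qquad\lambda=\pm\tfrac12|X|^{-(1+\delta)/2}.$$

The exponent is bounded, so (17) gives $\langle e^{\lambda A}\rangle\le C$ for both signs. Hence

$$\langle A^2\rangle\le\lambda^{-2}\langle e^{\lambda A}+e^{-\lambda A}\rangle\le C|X|^{1+\delta}.$$

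Because the degree is bounded, a general $X$ splits into a bounded number $Q$ of sparse sets. Write $A=\sum_iA_i$ accordingly. Concavity of $\mathcal F$ gives

$$\mathcal F(H-hA)\ge Q^{-1}\sum_i\mathcal F(H-QhA_i),$$

and also $A^2\le Q\sum_iA_i^2$. So (6) and (7) hold for every $X$. The constants do not depend on $\beta$, and we may let $\beta\to\infty$. The theorem is proved.

## 9. *Three-spin order and elastic scattering*

Consider any density matrix whose free energy exceeds $\mathcal F(H)$ by $e|X|$ and in which $A$ has expectation $\Delta|X|$. The variational principle and (6) give $h\Delta\le e+C|h|^{2-\delta}$. Optimizing over $h$, we find

$$e\ge C^{-1}|\Delta|^{(2-\delta)/(1-\delta)}.\tag{18}$$

Thus a nonzero chirality always has an extensive cost.

Now let the couplings be periodic on an infinite connected lattice. By an equilibrium state we mean a periodic state, of any period, which minimizes the free energy density (the energy density if $\beta=\infty$). Such states are stationary, and the minimum equals $\lim\mathcal F/|\Lambda|$ [19]. They include the periodic phases selected by infinitesimal fields.

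Restrict such a state to large boxes. Let the $O_r$ be the translates of one odd singlet by the periods of the state. Then $e\to0$, and (18) forces $\Delta=0$. We conclude:

*In every equilibrium state of (4) or (5), at any temperature, every local odd singlet has zero expectation. In particular $\langle\chi_{123}\rangle=0$ for any three sites.*

This excludes the alternating order proposed in [2], including its coexistence with Néel order. It also excludes the uniform chiral state of [3].

Apply this conclusion to $B-\Theta B\Theta^{-1}$ for Hermitian $B$. By antilinearity and continuity, every quasilocal singlet obeys

$$\langle B\rangle=\langle(\Theta B\Theta^{-1})^\dagger\rangle .\tag{19}$$

For model (4), let $\Gamma_{\mu\nu}(s)$ be the value per site of $\langle[j_\mu(s),j_\nu]\rangle$ at real time $s$. By the Lieb–Robinson bound [20], the spatial sum converges absolutely and grows at most polynomially in $s$. According to (1), the elastic amplitude per site is

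$$i\int_0^\infty e^{i\omega s}\,\Gamma_{\mu\nu}(s)\,ds,\qquad\mathrm{Im}\,\omega>0 .$$

Bond currents are $\Theta$-invariant singlets, and $\Theta$ reverses $s$. Equation (19) and stationarity therefore give, per site,

$$\Gamma_{\mu\nu}(s)=\langle[j_\nu,j_\mu(-s)]\rangle=\Gamma_{\nu\mu}(s).$$

Hence *the elastic $A_2$ amplitude vanishes in every equilibrium state, at every frequency and for arbitrarily small damping.* The same holds for the optical Hall conductivity. No expansion in $1/\omega$ or $t/U$ is involved.

## 10. *Scattering at the charge gap*

Return to the model of Sec. 3 at half filling, on an $L\times L$ torus with even $L\ge6$. As $U\to\infty$ at fixed $L$, its ground state is

$$\Psi=\phi'+\frac tU\sum_\mu T_\mu^+\phi+o(t/U).$$

Here $\phi'$ has no doublons and $\phi$ is the normalized Heisenberg ground state. The operator $[j_x^0,j_y^0]$ annihilates $\phi'$. To leading order, the final states in (3) therefore contain one hole and one doublon, and the Raman shift is $U+O(t)$.

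Label the sites $(0,0),(1,0),(2,0),(2,1),(1,1),(0,1)$ by $1,\dots,6$, and order the fermion operators in this way. Select the component with the hole at 1 and the doublon at 4. In $[j_x^0,j_y^0]\sum_\mu T_\mu^+\phi$, only $-t^2[T_x^0,T_y^0]T_x^+\phi$ contributes to it.

Processes in which the hole and the doublon each move once use disjoint bonds and cancel in the commutator. Four processes remain:

- the doublon paths $2\to5\to4$ and $2\to3\to4$;
- the hole paths $5\to2\to1$ and $5\to6\to1$.

Fix the spins outside the six sites, and let $a,b,c,d$ be the final spins on $2,3,5,6$. Apart from the factor $-t^2$, the amplitude is

$$\sum_{\sigma,\sigma'}\epsilon_{\sigma\sigma'}\big[\phi(\sigma,\sigma',b,c,a,d)+\phi(a,c,b,\sigma',\sigma,d)-\phi(\sigma,\sigma',a,b,c,d)-\phi(d,a,b,\sigma',\sigma,c)\big],$$

where $\epsilon$ is antisymmetric and $\epsilon_{\uparrow\downarrow}=1$.

Take $(a,b,c,d)=(\uparrow,\uparrow,\downarrow,\downarrow)$. By Marshall's rule [7], the sign of $\phi$ is fixed by the parity of the number of down spins on $1,3,5$. All eight terms then have the same sign, and two of them equal $\phi(\uparrow\downarrow\uparrow\downarrow\uparrow\downarrow)$. Summed over the outside spins, the squared amplitude is at least four times the probability of this Néel pattern.

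That probability is at least $2^{-6}$. Indeed, $\phi$ is a nonnegative combination of valence bond states joining opposite sublattices [21]. So $|\phi|^2$ is a mixture of loop coverings in which each loop independently takes either Néel orientation with probability $\frac12$. At most six loops meet our sites.

The $L^2$ translates of this component are orthogonal. Hence

$$\Big\|[j_x^0,j_y^0]\sum_\mu T_\mu^+\phi\Big\|^2\ge\frac{L^2t^4}{16}.$$

For the integrated intensity $I=\|M_{A_2}\Psi\|^2$, Eq. (3) now gives, for every such $L$,

$$\lim_{U\to\infty}\ \lim_{\omega\to\infty}\ \frac{\omega^6\,I}{L^2U^2t^6}\ \ge\ \frac14 .\tag{20}$$

A charge carried along two different paths permutes the spins differently. This is the holonomy emphasized in [2]. By (20), it produces $A_2$ scattering even when $\langle\chi\rangle=0$.

## 11. *Experiment*

Sections 9 and 10 show that inelastic $A_2$ intensity near the charge gap is not in itself evidence of chiral order, since the Hubbard model has the former without the latter. An elastic $A_2$ line or a spontaneous Kerr signal would have a different meaning. In equilibrium it would require ingredients outside (4), such as frustrating hopping, further orbitals, spin-orbit coupling or doping.

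We have not decided whether the weight (20) contains a bound state. Nor is (20) a fit to the data of [1], where the laser energy is only about twice the gap. With several orbitals per cell, $[j_x,j_y]$ need not vanish, and the $1/\omega$ term of [2] can reappear.

## 12. *Summary*

In half-filled bipartite Hubbard models and bipartite Heisenberg antiferromagnets, no local singlet odd under spin reversal can order. Its response and its fluctuations are normal up to an arbitrarily small power, uniformly in volume and down to zero temperature. This disproves the conjectured three-spin order in these models and removes the elastic $A_2$ line. Inelastic $A_2$ scattering remains, and at high laser energy it measures the commutator of projected currents.

## References

[1] R. Liu et al., Phys. Rev. Lett. **71**, 3709 (1993).

[2] D. V. Khveshchenko and P. B. Wiegmann, arXiv:cond-mat/9402034.

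[3] X. G. Wen, F. Wilczek and A. Zee, Phys. Rev. B **39**, 11413 (1989).

[4] B. S. Shastry and B. I. Shraiman, Phys. Rev. Lett. **65**, 1068 (1990).

[5] W.-H. Ko, Z.-X. Liu, T.-K. Ng and P. A. Lee, Phys. Rev. B **81**, 024414 (2010).

[6] K. H. Hsu et al., arXiv:2502.07108.

[7] W. Marshall, Proc. R. Soc. A **232**, 48 (1955); E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[8] Z. Ringel and D. L. Kovrizhin, arXiv:1704.03880.

[9] O. Golan, A. Smith and Z. Ringel, arXiv:2005.05566.

[10] K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).

[11] B. Fauseweh, arXiv:2612.34872.

[12] C. Vafa and E. Witten, Phys. Rev. Lett. **53**, 535 (1984).

[13] V. Azcoiti and A. Galante, arXiv:hep-th/9901068.

[14] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[15] J. E. Hirsch, Phys. Rev. B **31**, 4403 (1985); E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

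[16] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); S. Rombouts, K. Heyde and N. Jachowicz, Phys. Rev. Lett. **82**, 4155 (1999). Equation (10) is the Mecke identity for point processes.

[17] R. Howe, Trans. Amer. Math. Soc. **313**, 539 (1989); H. Weyl, *The Classical Groups* (Princeton, 1939).

[18] S. Golden, Phys. Rev. **137**, B1127 (1965); C. J. Thompson, J. Math. Phys. **6**, 1812 (1965).

[19] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997); H. Araki and H. Moriya, Rev. Math. Phys. **15**, 93 (2003).

[20] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[21] S. Liang, B. Douçot and P. W. Anderson, Phys. Rev. Lett. **61**, 365 (1988); A. W. Sandvik, Phys. Rev. Lett. **95**, 207203 (2005).
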